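\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbbm 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{Partial modular $n$-queens in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halberstam, Lee, and Schildkraut showed that the modular board $(\mathbb Z/n\mathbb Z)^d$ holds $n^{d-1}$ non-attacking queens exactly when the least prime factor $p$ of $n$ exceeds $2^d$.
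For every other $n$, we determine the shortfall up to a factor depending only on $d$: the maximum number of non-attacking queens is $n^{d-1}-\Theta_d(n^{d-k})$, where $k$ is the least integer with $2^k>p$.
In particular, $n^2-O(1)$ queens fit on the three-dimensional board whenever $n$ is coprime to $6$.
We prove a corresponding result for pieces with any fixed set of directions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n,d\geq2$ and $\Gamma:=(\ZZ/n\ZZ)^d$.
A queen at $x\in\Gamma$ \emph{attacks} the cells $x+av$ with $a\in\ZZ$ and $v\in\{-1,0,1\}^d$.
Write $M(n,d)$ for the largest number of mutually non-attacking queens on $\Gamma$.
Counting lines in one direction gives $M(n,d)\leq n^{d-1}$, and Halberstam, Lee, and Schildkraut \cite[Theorem~1.1]{HLS} proved that equality holds if and only if $n$ has no prime factor below $2^d$.
They ask how many queens fit on the remaining boards \cite[Section~4]{HLS}.
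We find the order of magnitude of $n^{d-1}-M(n,d)$ for all of them.

\begin{theorem}\label{thm:main}
For each $d\geq2$ there is a constant $C_d$ with the following property.
Suppose that the least prime factor $p$ of $n$ is less than $2^d$, and let $k$ be the least integer with $2^k>p$. Then
\[n^{d-1}-C_dn^{d-k}\leq M(n,d)\leq n^{d-1}-n^{d-k}.\]
\end{theorem}

For example, $n^2-M(n,3)$ has order $n$ if $\gcd(n,6)>1$, and is bounded by an absolute constant otherwise.

The exponent has an explanation which applies to any piece moving along lines.
Let $V\subseteq\ZZ^d$ be a set of $r\geq2$ primitive vectors, no two of them parallel.
A \emph{line} with direction $v\in V$ is a coset of the subgroup $\langle v\rangle\subseteq\Gamma$.
Let $M_V(n)$ be the largest size of a subset of $\Gamma$ meeting each line at most once.
The \emph{rank} $\rk A$ of $A\subseteq V$ is the dimension of its rational span.
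Call $A$ \emph{solvable} if some function $f\colon\Gamma\to\ZZ$, possibly taking negative values, has sum $1$ on every line with direction in $A$.

\begin{theorem}\label{thm:general}
There is a constant $C_V$ such that the following hold for all $n\geq2$ and $2\leq k\leq d$.
\begin{enumerate}
\item[(a)] If some subset of $V$ of rank $k$ is not solvable, then $M_V(n)\leq n^{d-1}-n^{d-k}$.
\item[(b)] If every subset of $V$ of rank less than $k$ is solvable, then $M_V(n)\geq n^{d-1}-C_Vn^{d-k}$.
\end{enumerate}
\end{theorem}

Thus the order of the shortfall is decided by the lowest dimension in which a divisibility obstruction appears.

\subsection{History}
P\'olya \cite{polya} showed that $M(n,2)=n$ exactly when $\gcd(n,6)=1$.
Monsky \cite{monsky} completed the two-dimensional picture: $M(n,2)=n-2$ if $3\mid n$ or $4\mid n$, and $M(n,2)=n-1$ in the remaining cases.
The theorem of \cite{HLS} extends P\'olya's to all dimensions; for $d=3$ the construction is due to Klarner \cite{klarner}, and the converse had been conjectured by van Rees \cite{vanrees}.

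To our knowledge, the best previous general lower bound is that of Williams \cite{williams}, who gave an explicit construction of $n^{d-1}-O_d(n^{d-2})$ queens for every $n$.
This is the lower bound of Theorem~\ref{thm:main} when $p\in\{2,3\}$.
The upper bound of Theorem~\ref{thm:main} follows quickly from \cite{HLS}.
Our contribution is the lower bound for $p\geq5$, which reduces Williams' error term by a factor of order $n^{k-2}$.

We first solve the problem allowing negative queens, and then remove the signs by absorption.
This plan comes from Keevash's work on designs \cite{keevash}, and Bowtell and Keevash \cite{BK} used it to count two-dimensional queens configurations.
Our signed solution is built from discrete box splines, using the generators found by De Concini, Procesi, and Vergne \cite{DPV} for the spaces of Dahmen and Micchelli \cite{DM}.
Our absorption argument follows the outline of Delcourt and Postle \cite{DP} and Keevash \cite{keevashshort}.
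To keep its coefficients small, we use the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}.

\subsection{Organization}
Section~\ref{sec:slices} proves the upper bounds and reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:general}(b).
We construct the signed solution in Section~\ref{sec:signed} and turn it into a genuine configuration in Section~\ref{sec:absorb}.
Section~\ref{sec:variants} concerns the exact value of $M(n,d)$, which we do not determine.

\section{Slices}\label{sec:slices}

For $A\subseteq V$, let $\Lambda_A$ be the lattice of integer points in the span of $A$.
We regard $\Lambda_A/n\Lambda_A$ as a subgroup of $\Gamma$, of order $n^{\rk A}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $A$ be unsolvable of rank $k$.
A non-attacking set has at most $n^{k-1}$ points in each of the $n^{d-k}$ cosets of $\Lambda_A/n\Lambda_A$.
If it had $n^{k-1}$ points in some coset, these would meet each line of that coset with direction in $A$ exactly once.
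Copying them to all cosets would show that $A$ is solvable.
Hence $M_V(n)\leq n^{d-k}(n^{k-1}-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:general}(b)]
Since $p<2^k$, we have $M(n,k)\leq n^{k-1}-1$ by \cite[Theorem~1.1]{HLS}.
Cutting $\Gamma$ into $n^{d-k}$ boards of dimension $k$ gives the upper bound.

Let $V$ contain one vector from each pair $\pm v$ of nonzero vectors in $\{-1,0,1\}^d$.
We must show that each $A\subseteq V$ with $\rk A<k$ is solvable.
Let $p'$ be a prime factor of $n$.
The span of $A$ modulo $p'$ has dimension $j<k$, so it projects injectively to some $j$ coordinates $i_1,\ldots,i_j$.
For $v\in A$, these coordinates of $v$ are not all zero, and so
\[0<\lvert v_{i_1}+2v_{i_2}+\cdots+2^{j-1}v_{i_j}\rvert<2^{k-1}\leq p\leq p'.\]
By the Chinese remainder theorem, some linear form $\Gamma\to\ZZ/n\ZZ$ takes a unit value at every $v\in A$.
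The indicator function of its kernel shows that $A$ is solvable.
\end{proof}

\section{Signed configurations}\label{sec:signed}

From now on $V$ is fixed, implied constants depend only on $V$, and $n$ is sufficiently large.
(For bounded $n$, Theorem~\ref{thm:general}(b) is trivial.)
By Cramer's rule, fixed linearly independent integer vectors satisfy only $O(1)$ linear relations modulo $n$.
So the subgroup $\langle A\rangle\subseteq\Gamma$ generated by $A\subseteq V$ has order $\Theta(n^{\rk A})$, and lines with different directions share $O(1)$ points.

A \emph{plane} is a coset of $\langle v,w\rangle$ for distinct $v,w\in V$.
A multiset of points, or of lines, is \emph{$\theta$-sparse} if each plane contains at most $\theta n$ of its members.
We identify multisets with their multiplicity functions.
Write $\delta_x$ for the indicator of a point $x$ and $*$ for convolution.
For a line $\ell$, a direction $v$, and a set $A\subseteq V$, put
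\[\partial f(\ell):=\sum_{x\in\ell}f(x),\qquad\nabla_vf(x):=f(x)-f(x-v),\qquad\nabla_A:=\prod_{v\in A}\nabla_v.\]
The goal of this section is the following.

\begin{proposition}\label{prop:signed}
Under the hypothesis of Theorem~\ref{thm:general}(b), there is a function $f\colon\Gamma\to\ZZ$ such that $\partial f-1$ is an $n^{-1/2}$-sparse multiset of $O(n^{d-k})$ lines.
\end{proposition}

We begin with some linear algebra.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item[(a)] There is a linear map $G$, from real functions on lines to real functions on $\Gamma$, with $\partial G\partial=\partial$, $\|Gb\|_1=O(\|b\|_1)$, and $\|Gb\|_\infty=O(\|b\|_\infty/n)$.
\item[(b)] If $f\colon\Gamma\to\QQ$ sums to zero on every line with direction in $A$, then $f=\nabla_A\psi$ for some $\psi\colon\Gamma\to\QQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=\{v_1,\ldots,v_r\}$, let $\mu_v$ be the operator averaging over translations by $\langle v\rangle$, and put $b_v(x):=b(x+\langle v\rangle)$. Define
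\[Gb:=\frac1n\sum_{i=1}^r(1-\mu_{v_1})\cdots(1-\mu_{v_{i-1}})b_{v_i}.\]
The norm bounds are clear. Since $(\partial f)_v=n\mu_vf$, we have $G\partial f=f-\prod_{v\in V}(1-\mu_v)f$, which gives (a).
In (b) we have $f=\prod_{v\in A}(1-\mu_v)f$, and $1-\mu_v$ is a multiple of $\nabla_v$ in the group ring $\QQ[\Gamma]$.
\end{proof}

The constant function $1/n$ has the right line sums, and these are unchanged when we add $\nabla_V\psi$.
So we want to write $1/n$, modulo $1$, as $\nabla_V\psi$ plus a function of small support.
On $\ZZ^d$ there is a polynomial solution of $\nabla_V\psi=1/n$, but it need not be $n$-periodic modulo $1$.
We will split its failure to be periodic into pieces indexed by subsets of $V$.
The pieces of rank less than $k$ can be repaired for free, and the others can be repaired using splines with few knots.

The next lemma supplies the splines.
For $W\subseteq V$, call a function on $\Lambda_W$ or $\ZZ^d$ a \emph{DM function for $W$} if it is annihilated by $\nabla_{W\setminus A}$ for every $A\subseteq W$ with $\rk A<\rk W$.
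For an integer $t\geq1$, let $g^{[t]}$ be the function with $g^{[t]}(tx)=g(x)$ which vanishes at points not of the form $tx$.
Let $\sigma_t$ be the convolution, over $v\in W$, of the functions $\delta_0+\delta_v+\cdots+\delta_{(t-1)v}$. Then
\begin{equation}\label{eq:spline}
\nabla_W(\sigma_t*g^{[t]})=(\nabla_Wg)^{[t]}.
\end{equation}
The generators below are those of \cite{DPV}. We include a proof since we need finite coefficients.

\begin{lemma}\label{lem:DM}
Let $W\subseteq V$ be nonempty. There is a finite family of DM functions $\Theta\colon\Lambda_W\to\ZZ$ for $W$ such that
\begin{enumerate}
\item[(a)] $\Theta=\sigma_t*\Theta^{[t]}$ for each $\Theta$ in the family and each $t\geq1$;
\item[(b)] for each $L\geq1$, the DM functions $\Lambda_W\to\ZZ/L\ZZ$ form a finite group, generated by the translates of the functions $\Theta\bmod L$. In particular, they are all periodic.
\end{enumerate}
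\end{lemma}
\begin{proof}
Order $W$, and order lexicographically the bases $B=\{b_1<\cdots<b_j\}\subseteq W$ of its span.
The $i$th \emph{layer} of $B$ consists of the elements of $W$ in the span of $b_1,\ldots,b_i$ but not of $b_1,\ldots,b_{i-1}$.
Let $\overline B$ be the union over $i$ of the elements $v\geq b_i$ of the $i$th layer.
The first basis in a spanning set is found greedily, so $\overline B$ is the largest set whose first basis is $B$.

Fix $B$. For $\epsilon\in\{\pm1\}^j$, let $\lambda_\epsilon$ be the linear form with $\lambda_\epsilon(b_i)=\epsilon_iR^i$.
If $R$ is large, then for $v$ in the $i$th layer, $\lambda_\epsilon(v)$ is nonzero and its sign depends only on $v$ and $\epsilon_i$.
Put $P_v^\epsilon:=\sum_{a\geq0}\delta_{av}$ if $\lambda_\epsilon(v)>0$, and $P_v^\epsilon:=-\sum_{a<0}\delta_{av}$ otherwise.
For $A\subseteq W$, let $P_A^\epsilon$ be the convolution of the $P_v^\epsilon$ with $v\in A$; this is well defined because $\lambda_\epsilon$ increases along all of these rays. Set
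\[\Theta_B(A):=\sum_\epsilon\epsilon_1\cdots\epsilon_jP_A^\epsilon.\]
Since $\nabla_vP_v^\epsilon=\delta_0$, we have $\nabla_v\Theta_B(A)=\Theta_B(A\setminus\{v\})$ for $v\in A$.
Also $\Theta_B(B)=\1_{\ZZ B}$, and $\Theta_B(A)=0$ whenever $A$ misses a layer, in particular whenever $\rk A<j$.
So the functions $\Theta_B(W)$ are DM functions; they will be our family.
Part (a) follows from the identity $P_v^\epsilon=(\delta_0+\cdots+\delta_{(t-1)v})*(P_v^\epsilon)^{[t]}$.

For (b), put $A_B:=B\cup(W\setminus\overline B)$. Then $\Theta_B(A_B)$ is an integer combination of translates of $\Theta_B(W)$. We claim that
\begin{equation}\label{eq:triangular}
\nabla_{W\setminus\overline B}\,\Theta_B(A_B)=\1_{\ZZ B},\qquad\nabla_{W\setminus\overline{B'}}\,\Theta_B(A_B)=0\quad\text{for }B'>B.
\end{equation}
The first identity is immediate. For the second, let $i$ be the first index with $b_i'\neq b_i$.
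In the $i$th layer of $B$, elements of $A_B$ are at most $b_i$, while elements of $\overline{B'}$ are at least $b_i'>b_i$.
So $A_B\cap\overline{B'}$ misses this layer.

Let $\alpha\colon\Lambda_W\to\ZZ/L\ZZ$ be a nonzero DM function.
Take the last basis $B$ for which $\alpha':=\nabla_{W\setminus\overline B}\,\alpha$ is nonzero; there is one, because $\overline B=W$ for the first basis.
For $b\in B$, the set $\overline B\setminus\{b\}$ either has rank less than $j$ or lies in $\overline{B'}$ for some $B'>B$. Either way, $\nabla_b\alpha'=0$.
Hence $\alpha'=g*\1_{\ZZ B}$, with $g$ supported on a fixed set of representatives for the finite group $\Lambda_W/\ZZ B$.
By \eqref{eq:triangular}, the function $\alpha-g*\Theta_B(A_B)$ is annihilated by $\nabla_{W\setminus\overline{B'}}$ for all $B'\geq B$.
Repeating this step reduces $\alpha$ to zero, with finitely many possibilities for $g$ at each basis.
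\end{proof}

We now work at one prime $p$.
Let $\ZZ_{(p)}$ be the ring of rationals with denominator prime to $p$, and let $\TT:=\QQ/\ZZ_{(p)}$.
Call a function $\Gamma\to\TT$ \emph{$A$-exact} if it equals $\nabla_A\psi$ for some $\psi\colon\Gamma\to\TT$.
By Lemma~\ref{lem:linear}(b), a rational function is $A$-exact modulo $\ZZ_{(p)}$ whenever its sums on lines with direction in $A$ agree with those of a $\ZZ_{(p)}$-valued function.

Write $n=qm$, where $q$ is a power of $p$ and $p\nmid m$.
If $A$ is solvable, we may sum a solution over the fibers of $\Gamma\to(\ZZ/q\ZZ)^d$ and divide by $m^{d-1}$.
So the hypothesis of Theorem~\ref{thm:general}(b) implies the following condition, which involves $n$ only through $q$.
\begin{enumerate}
\item[$(*)$] For each $A\subseteq V$ with $\rk A<k$, some $f_A\colon(\ZZ/q\ZZ)^d\to\ZZ_{(p)}$ has sum $1$ on every line with direction in $A$.
\end{enumerate}

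\begin{lemma}\label{lem:bricks}
Assume $(*)$. There are $O_p(1)$ pairs of functions $\kappa_i\colon\Gamma\to\ZZ$ and $\nu_i\colon\Gamma\to\TT$ such that $1/n-\sum_i\kappa_i*\nu_i$ is $V$-exact, and each $\nu_i$ is supported on $O_p(1)$ points and is $A$-exact for every $A$ with $\rk A<k$.
\end{lemma}
\begin{proof}
In the first three steps we assume that $n$ is a multiple of a suitable integer $D=D(V,p)$.
These steps use finitely many periodic functions which do not depend on $n$, and we take $D$ divisible by all their periods.

\emph{Step 1: the polynomial solution.}
The \emph{increment} of $\Phi\colon\ZZ^d\to\TT$ is the $\TT^d$-valued function $(\Phi(x+ne_i)-\Phi(x))_{1\leq i\leq d}$.
It vanishes exactly when $\Phi$ descends to $\Gamma$.
Call a function $\ZZ^d\to\TT^d$ \emph{$A$-null} if it is the increment of some $\Phi$ with $\nabla_A\Phi=0$.

Fix an integer linear form $\xi$ which vanishes at no element of $V$, and put
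\[\Psi(x):=\frac{\xi(x)^r}{r!\prod_{v\in V}\xi(v)},\qquad\Phi_0:=\frac\Psi n\bmod\ZZ_{(p)}.\]
Then $\nabla_V\Phi_0=1/n$.
Take $D$ divisible by the denominator of $\Psi$.
By Taylor's formula, the increment of $\Phi_0$ is then $\alpha:=\operatorname{grad}\Psi\bmod\ZZ_{(p)}$.
This function is periodic, independent of $n$, and annihilated by a fixed power $L$ of $p$.

Let $\rk A<k$. Pulling $f_A$ back to $\Gamma$ and dividing by $m$ shows that $1/n=\nabla_A\psi_A$ for some $\psi_A\colon\Gamma\to\TT$.
The function $\nabla_{V\setminus A}\Phi_0-\psi_A$ now shows that
\begin{equation}\label{eq:null}
\nabla_{V\setminus A}\,\alpha\text{ is $A$-null whenever }\rk A<k.
\end{equation}

\emph{Step 2: splitting the increment.}
Call $W\subseteq V$ a \emph{flat} if $W=V\cap\Lambda_W$.
We will write $\alpha=\sum_W\alpha_W$, summing over flats, where $\alpha_W$ is a periodic DM function for $W$ with $L\alpha_W=0$, and $\alpha_W$ is $W$-null if $\rk W<k$.

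First we show how to invert $\nabla_v$ when $v\in V$ lies outside a flat $W$.
Let $\gamma$ be invariant under $s\ZZ^d$, with $L\gamma=0$.
Choose an integer linear form $\lambda$ vanishing on $W$ with $\lambda(v)>0$, and let $\chi(x)\in\{0,\ldots,L-1\}$ be the residue of $\lfloor\lambda(x)/(s\lambda(v))\rfloor$ modulo $L$. Then
\[\gamma'(x):=\sum_{a=0}^{s-1}\chi(x-av)\gamma(x-av)\]
is periodic, and $\nabla_v\gamma'(x)=(\chi(x)-\chi(x-sv))\gamma(x)=\gamma(x)$.
The operator defined by this formula commutes with $\nabla_w$ for $w\in W$. It also commutes with taking increments, as the period of $\chi$ divides $n$.
So it preserves both DM functions for $W$ and $W$-null functions.

Now treat the flats in order of increasing rank.
On reaching $W$, let $\beta$ be $\alpha$ minus the functions $\alpha_{W'}$ already defined, and assume inductively that $\nabla_{V\setminus W'}\beta=0$ for every earlier flat $W'$.
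Put $\gamma:=\nabla_{V\setminus W}\beta$.
Every subset of $W$ of smaller rank lies in an earlier flat contained in $W$, so $\gamma$ is a DM function for $W$.
If $\rk W<k$, then each earlier $\alpha_{W'}$ is $V$-null, so $\nabla_{V\setminus W}\alpha_{W'}$ is $W$-null; with \eqref{eq:null}, this shows that $\gamma$ is $W$-null.
Inverting $\nabla_v$ for each $v\in V\setminus W$ in turn, we obtain $\alpha_W$ with the required properties and with $\nabla_{V\setminus W}(\beta-\alpha_W)=0$.
For an earlier flat $W'$ we have $\rk(W\cap W')<\rk W$, so $\nabla_{V\setminus W'}\alpha_W=0$, and the induction continues.
After the last flat $W=V$, the remainder is zero.

\emph{Step 3: splines.}
Let $W$ be a flat with $\rk W\geq k$, let $\Theta$ be one of the functions from Lemma~\ref{lem:DM}, and put $\vartheta:=\Theta/L\bmod\ZZ_{(p)}$.
It is invariant under $s\Lambda_W$ for some fixed $s\mid D$.
Let $\overline\vartheta\colon\Gamma\to\TT$ equal $\vartheta$ on $\Lambda_W/n\Lambda_W$ and vanish elsewhere.
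Let $g$ equal $\vartheta$ on a set of representatives for $\Lambda_W/s\Lambda_W$ and vanish on the rest of $\ZZ^d$.
Put $t:=n/s$ and $u:=\sigma_t*g^{[t]}$.
Then $u$ has finite support, and Lemma~\ref{lem:DM}(a) gives $\sum_{y\in\ZZ^d}u(x-ny)=\overline\vartheta(x)$.
Therefore, for $1\leq i\leq d$, the function
\[\Phi(x):=\sum_{y\in\ZZ^d}y_i\,u(x-ny)\]
has increment $\overline\vartheta e_i$.
If $\rk A<k$, then $\nabla_{V\setminus A}\overline\vartheta=0$, so $\nabla_{V\setminus A}\Phi$ descends to $\Gamma$.
Thus $\nu:=\nabla_V\Phi$ descends to $\Gamma$ and is $A$-exact.
By \eqref{eq:spline}, $\nabla_Vu$ is supported on $O_p(1)$ points, and hence so is $\nu$.

Let $\Phi_1,\Phi_2,\ldots$ and $\nu_1,\nu_2,\ldots$ be the functions obtained from all choices of $W$, $\Theta$, and the coordinate.
Applying Lemma~\ref{lem:DM}(b) to each coordinate of $\alpha_W$ on each coset of $\Lambda_W/n\Lambda_W$, we find finitely supported $\kappa_i\colon\ZZ^d\to\ZZ$ such that $\sum_{i\geq1}\kappa_i*\Phi_i$ has increment $\sum_{\rk W\geq k}\alpha_W$.
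By Step 2, $\sum_{\rk W<k}\alpha_W$ is the increment of some $\Phi'$ with $\nabla_V\Phi'=0$.
So $\Phi_0-\Phi'-\sum_{i\geq1}\kappa_i*\Phi_i$ descends to $\Gamma$.
Applying $\nabla_V$, and summing each $\kappa_i$ over residue classes modulo $n$, proves the lemma when $D\mid n$.

\emph{Step 4: general $n$.}
Write $D=q_0m_0$, where $q_0$ is a power of $p$ and $p\nmid m_0$.
If $q\geq q_0$, apply what we have proved to the modulus $nm_0$, and sum every function over the fibers of $(\ZZ/nm_0\ZZ)^d\to\Gamma$.
This respects convolution and does not enlarge supports.
It sends $1/(nm_0)$ to $m_0^{d-1}/n$, and multiplication by $m_0$ is invertible on $\TT$, so the lemma follows.

If $q<q_0$, let $H:=m\Gamma\cong(\ZZ/q\ZZ)^d$ and $\nu:=\frac1q\1_H$.
Regarding $f_A$ as a function supported on $H$ shows that $\nu$ is $A$-exact when $\rk A<k$.
Moreover $|H|=O_p(1)$, and the constant $1/n\in\TT$ is an integer combination of translates of $\nu$.
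\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signed}]
For each $A\subseteq V$ with $\rk A\geq k$, form a set $Z_A$ by choosing a random point independently from each coset of $\langle A\rangle$.
Then $|Z_A|=O(n^{d-k})$.
As $k\geq2$, a given plane contains $O(1)$ points of $Z_A$ in expectation.
By Chernoff's bound, we may fix these sets so that every plane contains $O(\log n)$ of their points.

Any $\kappa\colon\Gamma\to\ZZ$ can be written as $\kappa'+\sum_{v\in A}\nabla_v\kappa_v$, where all functions are integer-valued and $\kappa'$ is supported on $Z_A$.
Starting with $A=V$ and iterating, we obtain
\[\kappa=\sum_{A\subseteq V}\nabla_{V\setminus A}\,\kappa_A,\qquad\text{with $\kappa_A$ supported on $Z_A$ whenever }\rk A\geq k.\]
Apply this to each $\kappa_i$ in Lemma~\ref{lem:bricks}.
The terms with $\rk A<k$ become $V$-exact after convolution with $\nu_i$.
So, modulo $\ZZ_{(p)}$, the constant $1/n$ is a $V$-exact function plus a function supported on $O_p(1)$ translates of the sets $Z_A$.

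We need this only for the $O(1)$ primes dividing $\prod_v\xi(v)$.
For any other prime, $1/n$ is itself $V$-exact, since it has the same line sums as $\frac1m\1_{\{x\,:\,q\mid\xi(x)\}}$; and if $p\nmid n$ it is zero.
Since $\QQ/\ZZ=\bigoplus_p\QQ/\ZZ_{(p)}$, there are $\psi,\nu\colon\Gamma\to\QQ$ such that
\[f:=\frac1n+\nabla_V\psi+\nu\]
is integer-valued, $0\leq\nu<1$, and $\nu$ is supported on $O(1)$ translates of the sets $Z_A$.
Then $\partial f-1=\partial\nu$ is a multiset of $O(n^{d-k})$ lines, of which $O(\log n)$ lie in any plane.
\end{proof}

\section{Absorption}\label{sec:absorb}

Call a set $J$ of lines \emph{divisible} if $\1_J=\partial f$ for some $f\colon\Gamma\to\ZZ$, and \emph{coverable} if $f$ can be taken to be the indicator of a set. Such a set is necessarily non-attacking.

\begin{proposition}\label{prop:absorb}
Let $E$ be an $n^{-1/3}$-sparse set of lines. If the complement of $E$ is divisible, then it is coverable.
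\end{proposition}

We will set aside a sparse reserve of lines and build an absorber around it.
We then cover the other lines, borrowing from the reserve when necessary, and the absorber deals with whatever remains.

\subsection{Tools}
We use four known results.
\begin{enumerate}
\item[(T1)] \cite[Theorem~1.2]{EGJ}.
Let $\varepsilon:=1/(100r^2)$ and let $\Delta$ be large.
Consider an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges.
Given at most $\exp(\Delta^{\varepsilon^2})$ nonnegative weightings $\omega$ of the edges, each with $\|\omega\|_1\geq\Delta^{3/2}\|\omega\|_\infty$, some matching has weight $(1\pm\Delta^{-\varepsilon})\|\omega\|_1/\Delta$ for all of them.

\item[(T2)] \cite[Lemma~10.7]{montgomery}.
For $s\geq1$ and $0\leq t\leq s$, there is a bipartite graph with $O(s)$ vertices, maximum degree $O(1)$, and parts $U$ and $I\sqcup Z$, where $|Z|=s$, such that $U$ has a perfect matching to $I\cup Z'$ for every $t$-subset $Z'\subseteq Z$.
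(The cited lemma is the case $(s,t)=(2m,m)$ with $m\geq m_0$. In general take $m=\max(s,m_0)$, move $m-t$ vertices from $Z$ to $I$, and delete all but $s$ of the rest of $Z$.)

\item[(T3)] \cite[Theorem~1.2]{RS}.
If every sublattice of a lattice $\Lambda$ of rank $N\geq1$ has determinant at least $1$, then $\sum_{y\in\Lambda}e^{-\pi t^2\|y\|_2^2}\leq3/2$ for $t=10(\log N+2)$.

\item[(T4)] \cite[Definition~2.2 and Theorem~2.3]{CP}, following Lewis and Talagrand.
Let $(a_x)$ be a finite spanning family of nonzero vectors in a Euclidean space.
There are unique positive \emph{Lewis weights} $\tau_x$ with $\tau_x^2=a_x^\intercal(\sum_y\tau_y^{-1}a_ya_y^\intercal)^{-1}a_x$, and their sum is the dimension.
Suppose that $N=\sum_xp_x$ is an integer and $p_x\geq C\tau_x\log N$, where $C$ is an absolute constant.
If $x_1,\ldots,x_N$ are drawn independently with probabilities $p_x/N$, then with high probability $\sum_i|\langle a_{x_i},y\rangle|/p_{x_i}\geq\frac12\sum_x|\langle a_x,y\rangle|$ for all $y$.
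\end{enumerate}

\subsection{Gadgets}
A \emph{cube} has vertices $x_A=x_\varnothing+\sum_{v\in A}a_vv$ for $A\subseteq V$, where $a_v\in\ZZ/n\ZZ$.
Its edge from $A$ to $A\cup\{v\}$ carries the line $x_A+\langle v\rangle$.
Each edge has one even and one odd end, so
\begin{equation}\label{eq:cube}
\sum_{A\subseteq V}(-1)^{|A|}\partial\delta_{x_A}=0.
\end{equation}
We use three kinds of \emph{gadget}. Each has a \emph{root} and at most $h:=r2^r$ \emph{new lines}.
\begin{enumerate}
\item[(G0)] The root is a line $\ell$ and the gadget is a point of $\ell$. The other $r-1$ lines through this point are new.
\item[(G1)] The root is a point $x$ and the gadget is a cube with $x_\varnothing=x$. The edges avoiding $\varnothing$ carry the new lines.
\item[(G2)] The root is a pair of points $x,y$ on a line with direction $v$, and the gadget is a cube with $x_\varnothing=x$ and $x_{\{v\}}=y$. The edges avoiding $\varnothing$ and $\{v\}$ carry the new lines.
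\end{enumerate}
A random gadget on a given root is obtained by choosing the free parameters uniformly and independently. Each new line then has the form
\begin{equation}\label{eq:new}
x+\sum_{w\in A}a_ww+\langle u\rangle,\qquad A\neq\varnothing,\quad u\notin A,
\end{equation}
where $x$ is a fixed point of the root and all the $a_w$ appearing are free.
A list of roots of one kind is \emph{$\theta$-sparse} if the multiset of root lines, or of root points, is $\theta$-sparse.

\begin{lemma}\label{lem:greedy}
There is $c=c(V)>0$ such that the following holds when $0<\zeta\leq1$ and $n^{-1/2}\leq\theta\leq c\zeta^2$.
Take a $\theta$-sparse set $X$ of lines and a $\theta$-sparse list of roots of one kind; for \textup{(G2)}, assume that each root pair shares only one line.
For each root, let a proportion at least $\zeta$ of its gadgets be allowed.
Then one can choose an allowed gadget for each root so that all new lines are distinct, lie outside $X$, and form an $O(\theta/\zeta)$-sparse set.
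\end{lemma}
\begin{proof}
In \eqref{eq:new}, fix all parameters except one $a_w$.
As $a_w$ varies, the line moves within a plane, taking each position $O(1)$ times.
So it belongs to a given $\theta'$-sparse set with probability $O(\theta')$.
It can equal a given line $\ell$ only if the root point (or root line) lies in one particular plane, and then it does so with probability $O(1/n)$.
Hence, if every root receives a random gadget, $\ell$ occurs as a new line $O(\theta)$ times in expectation.

Two parallel new lines of one gadget either differ by an expression involving a free parameter, and so coincide with probability $O(1/n)$, or differ by $x-y$ in (G2), and so are distinct by assumption.

Treat the roots in turn, choosing uniformly among allowed gadgets whose new lines are distinct, unused, and outside $X$.
Stop if the used lines cease to be $C\theta/\zeta$-sparse, where $C$ is a large constant.
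Until then, if $c$ is small in terms of $C$, at least a proportion $\zeta/2$ of gadgets is available at each step.
So, for a fixed plane, the conditional expectations of the numbers of new lines in it sum to $O(\theta n/\zeta)$, with a constant independent of $C$.
Each step adds at most $h$ lines.
By the Chernoff bound for adapted sums, this plane stops the process with probability $e^{-\Omega(\theta n)}$, and a union bound finishes the proof.
\end{proof}

Next we choose the reserve, giving it a large group of symmetries.
Fix a homomorphism $\ZZ^d\to\ZZ^2$ under which the images of the elements of $V$ are pairwise linearly independent, and let $K\subseteq\Gamma$ be the kernel of its reduction modulo $n$.
Then $|K|\geq n^{d-2}$, and for distinct $v,w\in V$ there are $O(1)$ pairs $(a,b)$ modulo $n$ with $av+bw\in K$.
Consequently, for any point $x$ and plane $\Pi$,
\begin{equation}\label{eq:K}
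\mathbb P_{z\in K}(x+z\in\Pi)=O(n^{2-d}).
\end{equation}
Put $\rho:=n^{-\varepsilon/(10h)}$, with $\varepsilon$ as in (T1).

\begin{lemma}\label{lem:reserve}
There is a $K$-invariant $O(\rho)$-sparse set $Y$ of lines such that, for every root, a proportion at least $\rho^h/2$ of its gadgets have all their new lines in $Y$.
\end{lemma}
\begin{proof}
There are $O(n)$ orbits of lines under $K$; include each independently with probability $\rho$.
A plane contains $O(1)$ lines of each orbit, so sparsity follows from Chernoff's bound.
For a given root, the proportion in question has mean at least $\rho^h$.
A line \eqref{eq:new} lies in a given orbit with probability $O(1/n)$, so each orbit affects this proportion by $O(1/n)$.
By McDiarmid's inequality, the failure probability is $e^{-\Omega(\rho^{2h}n)}$, and we may take a union bound over roots.
\end{proof}

Fix such a set $Y$. Note that $|Y|=O(\rho n^{d-1})$.

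\subsection{Small integer solutions}
The next lemma is the main step.
We borrow from \cite{keevashshort} the device of growing a generating set greedily away from overloaded places and then taking random copies of it.

\begin{lemma}\label{lem:integral}
There is a $\rho(\log n)^{O(1)}$-sparse multiset $Q$ of points, meeting every line of $Y$, such that every divisible $J\subseteq Y$ satisfies $\1_J=\partial f$ for some $f\colon\Gamma\to\ZZ$ with $|f|\leq Q$.
\end{lemma}
\begin{proof}
Let $\Gamma_Y$ be the $K$-invariant set of points all of whose lines are in $Y$. By Lemma~\ref{lem:reserve}, it meets every line of $Y$.

\emph{Step 1: moving solutions into $\Gamma_Y$.}
On each line $\ell\notin Y$, fix a point $z_\ell$ whose other lines are in $Y$.
We claim that for each $x\in\Gamma$ there is $T\delta_x\in\ZZ^{\Gamma_Y}$ with $\|T\delta_x\|_1=O(1)$ and
\[\partial T\delta_x=\partial\delta_x-\sum_{\ell\ni x,\ \ell\notin Y}\partial\delta_{z_\ell}.\]
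For $x\in\Gamma_Y$, take $T\delta_x=\delta_x$.
Otherwise, take a gadget (G1) at $x$ with new lines in $Y$.
By \eqref{eq:cube}, we may replace $\delta_x$ by $\sum_v\delta_{x_{\{v\}}}$ plus signed points of $\Gamma_Y$.
If $\ell=x+\langle v\rangle$ is in $Y$, then $x_{\{v\}}\in\Gamma_Y$.
If not, a gadget (G2) at $x_{\{v\}},z_\ell$ with new lines in $Y$ replaces $\delta_{x_{\{v\}}}-\delta_{z_\ell}$ by signed points of $\Gamma_Y$. This proves the claim.

Extend $T$ linearly. It is the identity on $\RR^{\Gamma_Y}$, and $\partial Tf=\partial f$ whenever $\partial f$ is supported on $Y$.
So each divisible $J\subseteq Y$ has an integer solution on $\Gamma_Y$.
Moreover, by Lemma~\ref{lem:linear}(b), the kernel of $\partial$ on $\RR^{\Gamma_Y}$ is spanned by the integer vectors $T\nabla_V\delta_x$, whose $\ell^1$ norms are at most a constant $h_1$.

\emph{Step 2: real solutions on a sparse set.}
Let $w$ be the average of the $K$-translates of $n^{-d}\1_{\Gamma_Y}+\sum_{\ell\in Y}|TG\delta_\ell|$, where $\delta_\ell$ is the indicator of the single line $\ell$.
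Then $\|w\|_1=O(|Y|)$.
For divisible $J\subseteq Y$, apply $TG$ to $\1_{J+z}$, translate back, and average over $z\in K$.
This gives a real solution of $\partial g=\1_J$ with $|g|\leq w$.

Apply (T4) to the vectors $w(x)\partial\delta_x$, for $x\in\Gamma_Y$, in their span.
Their Lewis weights $\tau_x$ sum to at most $|Y|$, and are $K$-invariant by uniqueness.
Choose $K$-invariant values $p_x\geq w(x)+\tau_x\log^2n$ whose sum is an integer of order $\rho n^{d-1}\log^2n$.
By \eqref{eq:K} and Chernoff's bound, we may take the sampled multiset $Q_1$ to be $O(\rho\log^2n)$-sparse and to satisfy
\[\sum_xw(x)|\langle\partial\delta_x,y\rangle|\leq2\sum_xQ_1(x)|\langle\partial\delta_x,y\rangle|\qquad\text{for all }y.\]
The two sides are the support functions of the convex sets $\{\partial g:|g|\leq w\}$ and $\{\partial g:|g|\leq2Q_1\}$.
Hence each divisible $J\subseteq Y$ has a real solution with $|g|\leq2Q_1$.

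\emph{Step 3: a greedy choice.}
For $R\subseteq\Gamma_Y$, let $\cK(R):=\{f\in\ZZ^R:\partial f=0\}$.
For a lattice $\cS$ and $\lambda>0$, put $[\cS]_\lambda:=\lambda^{-\rk\cS}\det\cS$, the zero lattice having determinant $1$. Define
\[\mu(R):=\min_{\cS\subseteq\cK(R)}[\cS]_2.\]
The lattice $\cK(R)$ has the same determinant as its orthogonal lattice in $\ZZ^R$.
The latter has a finite-index sublattice with a basis of at most $|Y|$ rows of $\partial$, each of length at most $\sqrt n$.
So Hadamard's inequality gives $2^{|R|}\mu(R)\leq(2\sqrt n)^{|Y|}$.

Start with $R=\varnothing$, and call a plane \emph{full} if it contains at least $\rho n\log^2n$ points of $R$.
While some $x\in\Gamma_Y\setminus R$ lies in no full plane and has $\mu(R\cup\{x\})\geq\mu(R)$, add it to $R$.
Each step at least doubles $2^{|R|}\mu(R)$.
So the final set $R_0$ has $O(\rho n^{d-1}\log n)$ points, and there are $O(n^{d-2}/\log n)$ full planes.

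Call $x\in\Gamma_Y$ \emph{good for $R$} if there are $y_x\in\ZZ^R$ and a lattice $\cS_x\subseteq\cK(R)$ with
\begin{equation}\label{eq:good}
\partial y_x=\partial\delta_x,\qquad\dist(y_x,\RR\cS_x)\leq2,\qquad[\cS_x]_2<2[\cS']_2\ \text{ for all sublattices }\cS'\subseteq\cS_x.
\end{equation}
This property is preserved when $R$ is enlarged.
If $x\in R$, we take $y_x=\delta_x$ and $\cS_x=0$.
We claim that each $x\in\Gamma_Y\setminus R_0$ lying in no full plane is also good for $R_0$.
Indeed, some $\cS\subseteq\cK(R_0\cup\{x\})$ has $[\cS]_2<\mu(R_0)$.
Write $\cS=\cS_x\oplus\ZZ(j\delta_x-y_x)$, where $\cS_x=\cS\cap\ZZ^{R_0}$, $y_x\in\ZZ^{R_0}$, and $j\geq1$. Then
\[\tfrac12[\cS_x]_2\sqrt{j^2+\dist(y_x,\RR\cS_x)^2}=[\cS]_2<\mu(R_0)\leq[\cS_x]_2.\]
Thus $j=1$, the distance is less than $2$, and $[\cS_x]_2<2\mu(R_0)$, which gives \eqref{eq:good}.

By \eqref{eq:K}, a given $x\in\Gamma_Y$ is good for a random $K$-translate of $R_0$ with probability $1-O(1/\log n)$.
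So there are $\lceil\log n\rceil$ translates such that every $x\in\Gamma_Y$ is good for one of them.
Let $R$ be their union together with the support of $Q_1$, and put $\cK:=\cK(R)$.
The set $R$ is $O(\rho\log^3n)$-sparse, and by \eqref{eq:good} it meets every line of $Y$.

\emph{Step 4: the shape of the kernel.}
Let $\lambda:=2h_1+4$, and let $\cS$ minimize $[\cS]_\lambda$ among sublattices of $\cK$. We show that $\cS=\cK$.
By minimality, $\cS=\cK\cap\RR\cS$, and every vector in $\cK\setminus\cS$ has distance at least $\lambda$ from $\RR\cS$.
The standard inequality
\[\det(\cS+\cS_x)\det(\cS\cap\cS_x)\leq\det\cS\,\det\cS_x\]
(see \cite{grayson}) and minimality give $[\cS\cap\cS_x]_\lambda\leq[\cS_x]_\lambda$.
If $\cS\cap\cS_x$ had smaller rank than $\cS_x$, then $[\cS\cap\cS_x]_2\leq\frac2\lambda[\cS_x]_2$, contrary to \eqref{eq:good}.
So $\RR\cS_x\subseteq\RR\cS$ for all $x\in\Gamma_Y$.

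The linear map $T'\colon\delta_x\mapsto y_x$ preserves line sums and fixes $\RR^R$.
It sends each vector $T\nabla_V\delta_x$ to a vector of $\cK$ within distance $2h_1<\lambda$ of $\RR\cS$, and hence into $\cS$.
By Step 1, the vectors $T\nabla_V\delta_x$ span a space containing $\cK$. Therefore $\cK=T'\cK\subseteq\RR\cS$, as required.

\emph{Step 5: rounding.}
We claim that for each $c\in\RR\cK$, the coset $\cK+c$ contains a vector $z$ with $\|z\|_\infty=O(\log^2n)$. We may assume $\cK\neq0$.
For a primitive sublattice $\mathcal M$ of the dual lattice $\cK^*$, Step 4 gives
\[\det\mathcal M=\frac{\det(\cK\cap\mathcal M^\perp)}{\det\cK}\geq\lambda^{-\rk\mathcal M}.\]
So (T3) applies to $\lambda\cK^*$, and $\sum_{y\in\cK^*}e^{-\pi s^2\|y\|_2^2}\leq3/2$ for some $s=O(\log n)$.
By Poisson summation, $F(c):=\sum_{z\in\cK+c}e^{-\pi\|z\|_2^2/s^2}$ varies by a factor of at most $3$ over $c\in\RR\cK$.
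Choose $z\in\cK+c$ with probability proportional to its term in this sum. For $u\in\RR\cK$, completing the square gives
\[\mathbb E\,e^{2\pi\langle z,u\rangle/s}=e^{\pi\|u\|_2^2}\frac{F(c-su)}{F(c)}\leq3e^{\pi\|u\|_2^2}.\]
Taking for $u$ the projections of $\pm\delta_x$ to $\RR\cK$, we get $\mathbb E\sum_{x\in R}e^{2\pi|z(x)|/s}=O(n^d)$. This proves the claim.

Finally, let $J\subseteq Y$ be divisible.
Applying $T'T$ to an integer solution gives an integer solution $f_0\in\ZZ^R$.
Let $g$ be the real solution from Step 2, and apply the claim to $c=f_0-g$.
Then $f:=g+z\in f_0+\cK$ is an integer solution with $|f|\leq2Q_1+O(\log^2n)\1_R$. The right side, rounded up, is our multiset $Q$.
\end{proof}

\subsection{The absorber}
Let $E$ be as in Proposition~\ref{prop:absorb}, and put $Y':=Y\setminus E$.

\begin{lemma}\label{lem:absorber}
There is a $\rho(\log n)^{O(1)}$-sparse set $\cA$ of lines, containing $Y'$ and disjoint from $E$, such that $\cA\setminus J$ is coverable for every divisible $J\subseteq Y'$.
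\end{lemma}
\begin{proof}
Take $Q$ from Lemma~\ref{lem:integral}.
We will choose gadgets whose new lines are all distinct, lie outside $Y\cup E$, and do not meet $Q$. Call these lines \emph{fresh}.
Certain points will be designated as \emph{ports} on a line $\ell$; the other $r-1$ lines through a port $x$ are fresh, and we write $\overline x$ for the set of them.
Different ports will have disjoint sets $\overline x$.

\emph{Terminals.}
For each member $q$ of the multiset $2Q$, take a gadget (G1) at $q$, with set of new lines $F_q$.
The $r$ neighbors of $q$ in this cube are ports on the lines through $q$, which we call the \emph{terminals} of $q$.
The even vertices other than $q$ cover $F_q$.
The odd vertices other than the terminals cover $F_q\setminus\bigcup_x\overline x$, where $x$ ranges over the terminals of $q$.

\emph{Switches.}
For ports $x,y$ on the same line, let $S(x,y)$ be the set of new lines of a gadget (G2) at $x,y$.
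The odd vertices other than $y$ cover $S(x,y)\cup\overline x$, and the even vertices other than $x$ cover $S(x,y)\cup\overline y$.
The neighbors $x'\neq y$ of $x$ in this cube are ports on the lines of $\overline x$.
Omitting them from the first cover shows that $S(x,y)\setminus\bigcup_{x'}\overline{x'}$ is coverable.

\emph{Selectors.}
Given ports $x_1,\ldots,x_j$ on a line $\ell$, use (G0) to choose a further port $z$ on $\ell$, and then a port $z_{\ell'}$ on each $\ell'\in\overline z$.
Build switches $S(z,x_i)$, and let $y_{i,\ell'}$ be the neighbor of $z$ on $\ell'$ in the $i$th cube.
Then build switches $S(z_{\ell'},y_{i,\ell'})$.
The \emph{selector} $S$ is the union of all these switches and the sets $\overline{z_{\ell'}}$; it does not include $\overline z$.
For each $i$, the set $S\cup\overline{x_i}$ is coverable, since it is the disjoint union of the coverable sets
\[S(z,x_i)\cup\overline{x_i},\qquad S(z_{\ell'},y_{i,\ell'})\cup\overline{z_{\ell'}},\qquad S(z,x_{i'})\setminus\bigcup_{\ell'}\overline{y_{i',\ell'}},\qquad S(z_{\ell'},y_{i',\ell'})\cup\overline{y_{i',\ell'}},\]
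where $i'\neq i$ and $\ell'\in\overline z$.

\emph{Assembly.}
For each line $\ell$ meeting $Q$, take the graph from (T2) with $s=2\partial Q(\ell)$ and $t=t_\ell:=\partial Q(\ell)-\1_{Y'}(\ell)$.
Identify $Z$ with the terminals on $\ell$, choose a new port on $\ell$ for each vertex of $I$, and for each vertex of $U$ build a selector for its neighbors.
Let $\cA$ be the union of $Y'$, the sets $F_q$, the selectors, and the sets $\overline x$ for ports $x$ coming from the sets $I$.

The gadgets can be chosen by five applications of Lemma~\ref{lem:greedy} with $\zeta=1$: for the cubes at $2Q$, the ports on lines meeting $Q$, the ports $z_{\ell'}$, and the two generations of switches.
In the second round, each line $\ell$ is a root $O(\partial Q(\ell))$ times.
In later rounds, each fresh line or port occurs in $O(1)$ roots, and a plane containing a port $x$ contains a line of $\overline x$.
So the roots and the forbidden lines are $\rho(\log n)^{O(1)}$-sparse in every round, and so is $\cA$.

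Now let $J\subseteq Y'$ be divisible, and write $\1_J=\partial f$ with $|f|\leq Q$.
Declare the submultiset $Q-f$ of $2Q$, and its terminals, to be \emph{active}.
Cover $F_q$ for each inactive $q$. For each active $q$, cover all of $F_q$ except the sets $\overline x$ of its terminals.
A line $\ell$ meeting $Q$ has $t_\ell+\1_{Y'\setminus J}(\ell)$ active terminals.
If $\ell\in Y'\setminus J$, use one of them, $x$, to cover $\{\ell\}\cup\overline x$.
By (T2), the remaining $t_\ell$ active terminals and the ports from $I$ can be perfectly matched to the selectors on $\ell$.
Covering each selector together with its matched port completes a cover of $\cA\setminus J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
The set $\cB:=\cA\cup E$ is $\theta$-sparse for some $\theta=o(1)$.
Since $\cA$ is coverable, the complement of $\cB$ is divisible.
Let $\Gamma'$ be the set of points lying on no line of $\cB$. Each line outside $\cB$ has $O(\theta n)$ points outside $\Gamma'$.

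We first find a fractional cover. Define
\[g_0:=\tfrac1n\1_{\Gamma'},\qquad b_1:=1-\1_{\cB}-\partial g_0,\qquad g_i:=\1_{\Gamma'}\cdot Gb_i,\qquad b_{i+1}:=b_i-\partial g_i\quad(i\geq1).\]
Each $b_i$ lies in the image of $\partial$ and vanishes on $\cB$, and $\|b_1\|_\infty=O(\theta)$.
By Lemma~\ref{lem:linear}(a), $b_{i+1}=\partial(\1_{\Gamma\setminus\Gamma'}\cdot Gb_i)$, so $\|b_{i+1}\|_\infty=O(\theta)\|b_i\|_\infty$.
Hence $g:=\sum_{i\geq0}g_i$ is supported on $\Gamma'$, equals $(1+O(\theta))/n$ there, and satisfies $\partial g=1-\1_{\cB}$.

The group $H:=\bigcap_{v\in V}\langle v\rangle$ has order $O(1)$, and is trivial for queens.
Points in the same coset of $H$ lie on the same lines and have the same value of $g$.
Choose one point $x$ from each coset in $\Gamma'$, and keep it independently with probability $ng(x)/2$.
By Chernoff's bound, we may assume that each line outside $\cB$ contains $n/(2|H|)\pm n^{2/3}$ kept points.
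Regard these lines as vertices and the kept points as edges of an $r$-uniform hypergraph; its codegrees are $O(1)$.
Apply (T1) with one weighting for each plane, counting the lines of an edge which lie in that plane.
Every plane contains $\Theta(n)$ vertices, so each weighting has total $\Theta(n^2)$.
We obtain a non-attacking subset of $\Gamma'$ covering all lines outside $\cB$ except for an $O(n^{-\varepsilon})$-sparse set.

Apply Lemma~\ref{lem:greedy} to these remaining lines as roots (G0), with $X=E$, allowing the gadgets whose new lines are in $Y$.
This is possible by Lemma~\ref{lem:reserve}, since $n^{-\varepsilon}=o(\rho^{2h})$.
We have now covered exactly the complement of $\cB$ together with some $J\subseteq Y'$.
Since the complement of $\cB$ is divisible, so is $J$.
Adding a cover of $\cA\setminus J$ gives a cover of the complement of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
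Take $f$ from Proposition~\ref{prop:signed}.
Apply Lemma~\ref{lem:greedy} with $\zeta=1$, using the members of the multiset $\partial f-1$ as roots (G0).
The new lines form an $O(n^{-1/2})$-sparse set $E$ of size $O(n^{d-k})$.
Subtracting the chosen points from $f$ gives an integer function with line sums $1-\1_E$.
By Proposition~\ref{prop:absorb}, some non-attacking set has the same line sums.
There are $rn^{d-1}$ lines and each point lies on $r$ of them, so this set has $n^{d-1}-|E|/r$ points.
\end{proof}

\section{Extensions and variants}\label{sec:variants}

Unlike Monsky's theorem, Theorem~\ref{thm:main} leaves a constant factor undetermined.
When $k=d$, our results reduce the exact problem to one about signed configurations: for large $n$, the number $M(n,d)$ is the maximum of $\sum_xf(x)$ over all $f\colon\Gamma\to\ZZ$ with line sums in $\{0,1\}$.
Indeed, by Theorem~\ref{thm:main} an optimal $f$ has only $O(1)$ lines with sum zero, so Proposition~\ref{prop:absorb} applies.

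The constant can be quite small. For example,
\[n^2-24\leq M(n,3)\leq n^2-1\qquad\text{for all large $n\equiv\pm5\pmod{25}$ coprime to }42.\]
To see the lower bound, write $n=5m$, $H=m\Gamma$, and $H'=5\Gamma$, and work at the prime $5$.
The function $\nu=\frac15\1_H$ is $A$-exact when $\rk A\leq2$, as in Step 4 of Lemma~\ref{lem:bricks}.
So the elements $\kappa\in\mathbb F_5[H']$ for which $\kappa*\nu$ is $V$-exact form an ideal containing the image of $\nabla_{V\setminus A}$ for each such $A$.
Three independent queen directions have determinant at most $4$ in absolute value, so their images generate $H'$.
Hence no nontrivial character of $H'$ annihilates this ideal. Since $\mathbb F_5[H']$ is semisimple, the ideal contains every $\kappa$ with sum zero.
As $m^2\equiv1\pmod5$, it contains $m^{-1}\1_{H'}-\delta_0$, which says that $1/n-\nu$ is $V$-exact.
The same is true at each prime dividing $m$, by using the form $x_1+2x_2+4x_3$.
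Thus the set of lines avoiding $H$ is divisible.
Proposition~\ref{prop:absorb} covers it with $n^2-25$ queens, and one more queen fits in $H$.

It would be interesting to know the exact value of $n^2-M(n,3)$ for large $n$ coprime to $6$, and whether it is eventually periodic in $n$, as $n-M(n,2)$ is.
We also do not know whether, for $n$ large in terms of $d$, the constant in Theorem~\ref{thm:main} can be taken to depend only on $p$.

\end{document}
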